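\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{parts}
{\mbox{}\begin{enumerate}[label=\arabic*.,font=\upshape\bfseries,nolistsep]}
{\end{enumerate}}
\newcommand{\Case}[2]{\smallskip\par\emph{Case #1: #2}}
\newcommand{\Step}[1]{\smallskip\par\emph{Step #1.}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{Monotone orderings and isomorphism:\\ Rigidity via Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{switch} of a binary relation is a $2\times2$ identity submatrix of its
matrix. A vertex ordering is \emph{monotone} if it puts the two rows and the two
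columns of every switch in the same order. Interval orderings of hypergraphs are
the basic example. We prove a rigidity theorem for monotone orderings that needs
no connectedness assumption. On the color classes of the Weisfeiler--Leman
algorithm, such an ordering is unique up to an automorphism, and the ordered
structure can be computed without finding the ordering. Moreover, every structure
with a monotone ordering has Weisfeiler--Leman dimension at most~2.

This gives polynomial-time canonical forms for hypergraphs of sign-rank at most~3,
which include all hypergraphs of points and half-planes, for bounded tolerance
graphs, and for simple-triangle graphs. With the help of solvable permutation
groups we also obtain a polynomial-time isomorphism test for triangle graphs,
settling an open case among geometric graph classes. Three of these four classes
are NP-hard to recognize. Finally, we show that the line cannot be replaced by a
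tree: isomorphism of leaf powers is GI-complete.
\end{abstract}

\section{Introduction}

\subsection{Interval orderings and monotone orderings}

A hypergraph is \emph{interval} if its vertices can be placed on a line so that
each hyperedge occupies consecutive positions. It is \emph{circular-arc} if this
can be done on a circle. Two hyperedges \emph{overlap} if they intersect and are
incomparable under inclusion, and they do so \emph{strictly} if, in addition, some
vertex lies outside both. Two vertices are \emph{twins} if they lie in the same
hyperedges. The following rigidity theorem is our point of departure.

\begin{theorem}[Chen and Yesha~\cite{CY}; K\"obler, Kuhnert, and Verbitsky~\cite{KKV}]
\label{thm:old}
Let $\calH$ be a hypergraph without twins and isolated vertices. If $\calH$ is
interval and its hyperedges are connected under overlap, then its interval
ordering is unique up to reversal. The same holds for the circular ordering of a
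circular-arc hypergraph whose hyperedges are connected under strict overlap.
\end{theorem}

Statements of this kind lead to isomorphism tests, because they allow one to
construct a canonical representation of the input \cite{KKLV,KKVlog}. Krawczyk's
test for circular-arc graphs~\cite{Kra} also rests on a description of all
normalized representations. The approach has an inherent limit. An algorithm that
constructs a representation recognizes the class, and several of the next larger
geometric classes are NP-hard to recognize. We prove a rigidity theorem that can
be used when no representation is available.

By a \emph{structure} $\calG$ we mean a finite set $V$ of colored vertices with a
list of binary relations on~$V$. A \emph{switch} of one of these relations $R$ is a
quadruple $(x,x';y,y')$ such that $x,x'$ have the same color, $y,y'$ have the same
color, and
\[
(x,y),\,(x',y')\in R,\qquad (x,y'),\,(x',y)\notin R.
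\]
The sets $\{x,x'\}$ and $\{y,y'\}$ need not be disjoint. A linear ordering $<$ of
$V$ is \emph{monotone} if
\[
x<x'\iff y<y'
\]
for every switch of every relation. A structure having such an ordering is called
\emph{monotone} as well. This property is preserved when we refine the coloring
or pass to an induced substructure.

We regard a hypergraph as its incidence relation, with one color for vertices and
another for hyperedges. It is monotone exactly when it is \emph{ABA-free} in the
sense of Keszegh and P\'alv\"olgyi~\cite{KP}, that is, when its vertices can be
ordered so that, for any two hyperedges $A$ and $B$, one of the sets $A\setminus B$
and $B\setminus A$ precedes the other. Indeed, the hyperedges can then be ordered
lexicographically. In particular, interval hypergraphs are monotone. So are the
digraphs with a \emph{min ordering}~\cite{HHMR}, in which two arcs $(x,y)$ and
$(x',y')$ force the arc $(\min\{x,x'\},\min\{y,y'\})$.

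\subsection{Rigidity after refinement}

The Weisfeiler--Leman (WL) algorithm computes in polynomial time a canonical
coloring of the pairs of vertices. It partitions $V$ into a canonically ordered
list of \emph{fibers} and yields a numerical invariant, which we call the
\emph{parameters} of~$\calG$. The definitions are recalled in Section~\ref{s:mono}.

\begin{theorem}\label{thm:rigid}
From the parameters of a monotone $n$-vertex structure $\calG$ one can compute, in
time polynomial in $n$, a structure $\calK$ on $\{1,\ldots,n\}$ with the following
property. For every monotone ordering $<$ of $\calG$, listing the vertices fiber
by fiber, and each fiber according to $<$, gives an isomorphism from $\calG$
onto~$\calK$.
\end{theorem}

Thus, any two monotone orderings agree on the fibers up to an automorphism, and
$\calK$ is a canonical form of~$\calG$. The regularity produced by the WL
algorithm takes over the role that connectedness plays in Theorem~\ref{thm:old}.
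The parameters even separate $\calG$ from structures that are not assumed to be
monotone.

\begin{theorem}\label{thm:ident}
A structure with the same parameters as a monotone structure $\calG$ is isomorphic
to~$\calG$. In other words, monotone structures have WL dimension at most~$2$.
\end{theorem}

Interval graphs, with a loop at each vertex, are monotone under the order of left
endpoints. In this case Theorem~\ref{thm:ident} is due to Evdokimov, Ponomarenko,
and Tinhofer~\cite{EPT}.

\subsection{Half-plane hypergraphs}

A hypergraph has \emph{sign-rank at most $3$} if there are vectors
$u_x,v_y\in\mathbb R^3$ for its vertices $x$ and hyperedges $y$ such that
$\langle u_x,v_y\rangle$ is positive when $x\in y$ and negative otherwise. Every
family of subsets cut off from a finite planar point set by half-planes is of this
kind. Circular-arc hypergraphs are the special case of points in convex position.
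In contrast to that case, recognizing sign-rank at most~3 is NP-hard~\cite{BK}.

We write FP+C for fixed-point logic with counting. If a canonical form for a class
is definable in FP+C, then it is computable in polynomial time, and FP+C captures
polynomial time on the class; see~\cite{Otto}.

\begin{theorem}\label{thm:sign}
Hypergraphs of sign-rank at most $3$ have WL dimension at most~$4$ and a canonical
form definable in FP+C. In particular, their isomorphism is decidable in
polynomial time.
\end{theorem}

\subsection{Triangle and parallelogram graphs}

Fix two parallel lines. A \emph{trapezoid graph} is an intersection graph of
trapezoids with one base on each line. If all trapezoids are triangles, we get a
\emph{triangle graph}. If, moreover, all apices lie on the same line, we get a
\emph{simple-triangle graph}~\cite{CK}. If all trapezoids are parallelograms, we
get a \emph{parallelogram graph}; these are exactly the \emph{bounded tolerance
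graphs}~\cite{BFIL}. Each of these classes contains all interval graphs and all
permutation graphs. Recognition is NP-complete for triangle graphs~\cite{Mer} and
for bounded tolerance graphs~\cite{MSZ}.

Isomorphism of trapezoid graphs is GI-complete, as shown by Takaoka~\cite{Tak}.
The case of triangle graphs has been listed as open; see Uehara~\cite{Ueh} and
Neuen~\cite{Neu}. To the best of our knowledge, no polynomial-time test was known
for any of the three subclasses.

\begin{theorem}\label{thm:graphs}
\begin{parts}
\item Simple-triangle graphs and bounded tolerance graphs have canonical forms
definable in FP+C and, hence, polynomial-time isomorphism tests.
\item Isomorphism of triangle graphs is decidable in polynomial time.
\end{parts}
\end{theorem}

The input consists of the graphs only, without any representation. Part~1 extends
the theorems of Laubner~\cite{Lau} on interval graphs and of Gru{\ss}ien~\cite{Gru}
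on permutation graphs. Part~2 is closest in spirit to Neuen's algorithm for unit
square graphs~\cite{Neu}, which also combines refinement with permutation groups
for a class that is hard to recognize.

\subsection{Trees in place of the line}

A graph is a \emph{leaf power} if its vertices are the leaves of a tree and, for
some~$k$, two of them are adjacent exactly when their distance is at most~$k$. For
a switch $(x,x';y,y')$ of the relation ``distance at most $k$'', the path from $x$
to $y$ is disjoint from the path from $x'$ to~$y'$. On a line, this condition would
imply monotonicity. On a tree, it does not help.

\begin{theorem}\label{thm:leaf}
Isomorphism of leaf powers is GI-complete.
\end{theorem}

This strengthens the result of Uehara, Toda, and Nagoya~\cite{UTN} on the larger
class of strongly chordal graphs.

\section{Monotone structures}\label{s:mono}

The \emph{type} of a pair $(u,v)$ of vertices records their colors, whether $u=v$,
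and which relations contain $(u,v)$. A coloring $\chi$ of $V\times V$ is
\emph{stable} if $\chi(u,v)$ determines the type of $(u,v)$, the color $\chi(v,u)$,
and, for all colors $i,j$, the \emph{intersection number}
\[
\bigl|\{w : \chi(u,w)=i,\ \chi(w,v)=j\}\bigr|.
\]
These data and the sizes of the color classes are the \emph{parameters} of~$\chi$.
The WL algorithm starts with the types and repeatedly adds the above counts to the
color of each pair. It ends with the coarsest stable coloring, whose colors are
numbered canonically. Its parameters are the \emph{parameters of $\calG$}.

Two structures with the same parameters are called \emph{equivalent}. For this it
suffices that they have some stable colorings with the same parameters. Equivalence
is the same as indistinguishability in the counting logic with three variables. In
general, a structure has \emph{WL dimension} at most $k$ if it is defined up to
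isomorphism in the counting logic with $k+1$ variables. The parameters, as an
ordered object, are definable in FP+C, and so is everything computable from them
in polynomial time. See \cite{CFI,Otto} for these standard facts.

Let $\chi$ be the coloring produced by the WL algorithm. The \emph{fibers} are the
classes of the vertex coloring $v\mapsto\chi(v,v)$. A relation is \emph{definable}
if it is a union of color classes of $\chi$, and a partition is definable if its
equivalence relation is. We will use two consequences of stability.
\begin{itemize}
\item Definable relations are closed under Boolean operations, inversion, and
composition. These operations can be performed on sets of colors, using only the
parameters.
\item A definable relation $Q\subseteq X\times Y$ between fibers is
\emph{regular}: all its rows $Q(x)=\{y:(x,y)\in Q\}$, $x\in X$, have the same size,
and so do all its columns.
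\end{itemize}
We compose relations from left to right.

A \emph{frame} between fibers $X$ and $Y$, possibly equal, is a definable relation
of the form $\bigcup_iA_i\times B_i$, where the sets $A_i$ partition $X$ and the
sets $B_i$ partition~$Y$. The products $A_i\times B_i$ are its \emph{blocks}. By
regularity, all blocks have the same dimensions. For sets of vertices, $A<B$ means
that each element of $A$ precedes each element of~$B$.

\begin{lemma}\label{lem:blocks}
Let $<$ be a monotone ordering of $\calG$, let $R$ be a relation of $\calG$, and
let $S$ be a frame with $\emptyset\ne R\cap S\ne S$. Put
\[
Q=\begin{cases}R\cap S&\text{if }|R\cap S|\le|S|/2,\\ S\setminus R&\text{otherwise.}\end{cases}
\]
Then $S'=Q\circ Q^{-1}\circ Q$ is a frame, $Q\subseteq S'\subseteq S$, and every
block $A\times B$ of $S$ contains the same number $m\ge2$ of blocks of~$S'$. If
$A_1<\dots<A_m$ and $B_1<\dots<B_m$ are the partitions of $A$ and $B$ into equal
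parts, these blocks are $A_i\times B_i$ in the first case and
$A_i\times B_{m+1-i}$ in the second.
\end{lemma}

\begin{proof}
Fix a block $A\times B$ of $S$, and treat $A$ and $B$ as two separate ordered sets.
In the second case, reverse the order of~$B$. In either case, monotonicity now
says that for $x,x'\in A$,
\begin{equation}\label{eq:sep}
x<x'\quad\text{implies}\quad Q(x)\setminus Q(x')<Q(x')\setminus Q(x).
\end{equation}
Since $Q$ is definable, all its rows have the same size $k$, where $1\le k\le|B|/2$.

For $x,x'\in A$, write $x\approx x'$ if $Q(x)$ and $Q(x')$ intersect. The relation
$Q\circ Q^{-1}$ is definable and relates elements of $A$ only to elements of~$A$.
Hence each $x\in A$ is $\approx$-related to the same number $s$ of elements,
itself included, and $s$ does not depend on the block.

We claim that $x<x'<x''$ and $x\approx x''$ imply $x\approx x'\approx x''$. Take
$y\in Q(x)\cap Q(x'')$. We may assume that $y\notin Q(x')$. By~\eqref{eq:sep}, the
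elements of $Q(x')\setminus Q(x)$ come after $y$, and those of
$Q(x')\setminus Q(x'')$ come before~$y$. No element does both, so
\[
Q(x')\subseteq\bigl(Q(x)\setminus\{y\}\bigr)\cup\bigl(Q(x'')\setminus\{y\}\bigr).
\]
Each of the two sets on the right has only $k-1$ elements. Therefore $Q(x')$ meets
both, which proves the claim.

By the claim, the first element of $A$ is related precisely to the first $s$
elements, and these are pairwise related. They are thus related to nothing else.
Removing them and repeating the argument, we see that $\approx$ is an equivalence
relation with classes $A_1<\dots<A_m$ of size~$s$. The sets
$B_i=\bigcup_{x\in A_i}Q(x)$ are pairwise disjoint. They cover $B$ by regularity,
and $B_1<\dots<B_m$ by~\eqref{eq:sep}. Within $A\times B$, the relation $S'$ equals
$\bigcup_iA_i\times B_i$. Thus $S'$ is a frame, and the sets $B_i$ have equal size.

It remains to show that $m\ge2$. Let $x$ be the first element of $A$. Suppose that
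$y<y'$, $y\notin Q(x)$, and $y'\in Q(x)$. As the columns of $y$ and $y'$ have the
same size, some row $Q(x')$ contains $y$ but not~$y'$. This
contradicts~\eqref{eq:sep}. So $Q(x)$ consists of the first $k$ elements of~$B$.
Symmetrically, the last row consists of the last $k$ elements. Since $k\le|B|/2$,
these two rows are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix a relation $R$. We show by induction on $|S|$ that, for every frame $S$, the
parameters determine a matrix $M(S)$ that equals the matrix of $R$ on each block of
$S$ under each monotone ordering.

If $R\cap S$ is empty or equal to $S$, then $M(S)$ is a constant matrix. Otherwise
apply Lemma~\ref{lem:blocks}. In its first case, $M(S)$ has $m$ copies of $M(S')$
on the diagonal and zeros elsewhere. In its second case, $M(S)$ has $m$ copies of
$M(S')$ on the antidiagonal and ones elsewhere. The parameters tell us which case
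occurs, the dimensions of the blocks, and the colors that make up~$S'$. Hence
$M(S)$ is computable from them in polynomial time.

Represent the fibers by consecutive segments of $\{1,\ldots,n\}$, each with the
vertex color of its fiber. Define the relation $R$ of $\calK$ between the segments
for $X$ and $Y$ by the matrix $M(X\times Y)$.
\end{proof}

\section{Identification}\label{s:ident}

An \emph{ordered fiber} is a fiber with a linear order on it. In
Section~\ref{s:tri}, the same fiber will occur with two orders. A frame between
ordered fibers is \emph{straight} if it has $p\ge2$ blocks $A_i\times B_i$ with
$A_1<\dots<A_p$, and either $B_1<\dots<B_p$ or $B_p<\dots<B_1$. We call it
\emph{increasing} or \emph{decreasing}, respectively.

\begin{lemma}\label{lem:common}
Consider a connected multigraph with at least one edge, loops allowed, whose nodes
are ordered fibers and whose edges are straight frames. There is an $m\ge2$ such
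that every node $X$ has a definable partition $X^1<\dots<X^m$ into equal parts, and
every edge between $X$ and $Y$ is contained in $\bigcup_iX^i\times Y^i$ if it is
increasing, and in $\bigcup_iX^i\times Y^{m+1-i}$ if it is decreasing.
\end{lemma}

\begin{proof}
Call a partition of a node \emph{good} if it is definable and consists of at least
two intervals. Its parts have equal size by regularity. An edge $S$ gives the good
partitions $S\circ S^{-1}$ and $S^{-1}\circ S$ at its ends.

Let $\pi$ and $\rho$ be good partitions of the same node, where $\pi$ has at least
as many parts as~$\rho$. The first part of $\pi$ lies in the first part of~$\rho$.
The definable relation $\pi\setminus\rho$ therefore has an empty row, and so it is
empty. Thus $\pi$ refines~$\rho$.

Among the good partitions of all nodes, choose one with the least number $m$ of
parts, say $\rho$ on~$X$. If $S$ is an edge between $X$ and $Y$, then
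$S\circ S^{-1}$ refines~$\rho$. Hence $S$ maps the parts of $\rho$, in the same or
in the reverse order, onto $m$ intervals that partition~$Y$. This partition is
defined by $S^{-1}\circ\rho\circ S$, so it is good. By connectedness, the argument
reaches every node and every edge.
\end{proof}

Let $\calG^\circ$ be obtained from $\calG$ as follows: for every relation $R$ and
all fibers $X,Y$, complement $R$ within $X\times Y$ if it contains more than half
of these pairs. The \emph{components} of $\calG^\circ$ are those of the undirected
graph formed by all its relations. Decomposing a graph by such complementations
is a known device; see Grohe and Neuen~\cite{GN}.

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Let $\calH$ be equivalent to~$\calG$. We use induction on the number $n$ of
vertices and, for fixed $n$, downward induction on the number of fibers. Assume
that $n>1$. We may take the fibers as the vertex colors in both structures.

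\Case1{$\calG^\circ$ is disconnected.}
Lying in the same component is a definable relation, and it consists of the same
colors for $\calG^\circ$ and for $\calH^\circ$. By regularity, the color of a vertex
determines how many vertices of each fiber its component contains. Hence the
components of $\calG^\circ$ can be paired off with those of $\calH^\circ$ so that
paired components $C$ and $C'$ meet corresponding fibers. The WL colorings
restricted to $C$ and $C'$ are stable and have the same parameters. The induced
substructures $\calG[C]$ and $\calH[C']$ are thus equivalent, and they are
isomorphic by induction.

The complementations depend only on vertex colors and are the same in both
structures. The union of our isomorphisms is therefore an isomorphism from
$\calG^\circ$ to $\calH^\circ$, and so also from $\calG$ to~$\calH$.

\Case2{$\calG^\circ$ is connected.}
Order the fibers by a monotone ordering. By Lemma~\ref{lem:blocks} with
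$S=X\times Y$, every nonempty restriction of a relation of $\calG^\circ$ to
$X\times Y$ lies in a straight frame. These frames connect all fibers, so
Lemma~\ref{lem:common} applies. No pair in a relation of $\calG^\circ$ joins the
set $\bigcup_X(X^1\cup X^m)$ to its complement. It follows that $m=2$.

Choose a spanning tree of the multigraph of frames. Let $E$ be the equivalence
relation generated by the frames in this tree and the partitions $\{X^1,X^2\}$.
It is definable and has two classes, each containing half of every fiber. The
corresponding relation in $\calH$ has the same properties. In both structures, label
the two classes 0 and 1 and add the label to the vertex colors.

Now color each pair $(u,v)$ by $\chi(u,v)$ together with the label of~$u$. This
color determines the label of~$v$. Consequently, each new intersection number is
either an old one or zero, as dictated by the labels, and each new color class is
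half of an old one. We obtain stable colorings with the same parameters, so the
recolored structures are equivalent. The first of them is monotone and has more
fibers than $\calG$, and the induction hypothesis applies.
\end{proof}

\section{Hypergraphs of sign-rank three}

Let $\calH$ have vertex set $X$ and hyperedge set $Y$, both nonempty. Put
$s(x,y)=1$ if $x\in y$ and $s(x,y)=-1$ otherwise. For $x_0\in X$ and $y_0\in Y$,
define a structure $\calH(x_0,y_0)$ on $X\cup Y$ as follows. The color of an element
records whether it lies in $X$ or in $Y$, and whether it equals~$x_0$. It also
records $s(x,y_0)$ for $x\in X$, and $s(x_0,y)$ for $y\in Y$. The only relation is
\[
R=\{(x,y)\in X\times Y: s(x,y)\,s(x,y_0)\,s(x_0,y)=1\}.
\]
The hypergraph $\calH$ can be recovered from $R$ and the colors.

\begin{lemma}\label{lem:sign}
If $\calH$ has sign-rank at most $3$, then $\calH(x_0,y_0)$ is monotone for some
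$x_0$ and~$y_0$.
\end{lemma}

\begin{proof}
Let $s(x,y)=\sgn\langle u_x,v_y\rangle$. After a small perturbation, no two of the
vectors $u_x$ are parallel. Choose any $y_0$. Move a copy of $v_{y_0}$ along a
generic line until it first becomes orthogonal to some $u_{x_0}$, and call the
resulting nonzero vector~$w$. Then $\sgn\langle u_x,w\rangle=s(x,y_0)$ for all
$x\ne x_0$.

Choose a basis $e_1,e_2,e_3$ with $e_2=u_{x_0}$, $\langle e_1,w\rangle=0$, and
$\langle e_3,w\rangle=1$. For $x\ne x_0$ and for all $y$, define reals
$a_x,b_x,\alpha_y,\beta_y$ by
\[
\frac{u_x}{\langle u_x,w\rangle}=a_xe_1+b_xe_2+e_3,\qquad
\alpha_y=\frac{\langle e_1,v_y\rangle}{\langle e_2,v_y\rangle},\qquad
\beta_y=\frac{\langle e_3,v_y\rangle}{\langle e_2,v_y\rangle}.
\]
The sign of $f(x,y)=a_x\alpha_y+b_x+\beta_y$ equals $s(x,y)\,s(x,y_0)\,s(x_0,y)$.
The vertex $x_0$ has its own color and occurs in no switch. Thus every switch
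$(x,x';y,y')$ of $R$ satisfies
\[
0<f(x,y)+f(x',y')-f(x,y')-f(x',y)=(a_x-a_{x'})(\alpha_y-\alpha_{y'}).
\]
It suffices to order the vertices by $a_x$ and the hyperedges by $\alpha_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
By Theorem~\ref{thm:ident}, the structure in Lemma~\ref{lem:sign} is defined up to
isomorphism by a counting sentence with three variables. Its colors and its
relation are quantifier-free definable in $\calH$ from $x_0$ and~$y_0$. Quantifying
these two elements existentially, we define $\calH$ with five variables.

To get a canonical form, consider every pair $(x_0,y_0)$. Color $\calH(x_0,y_0)$ by
its fibers and run the algorithm of Theorem~\ref{thm:rigid}, stopping it if it
exceeds its time bound. Accept an output $\calK$ if it has the same parameters as
the input and the natural order of $\{1,\ldots,n\}$ is monotone for it. The pair
from Lemma~\ref{lem:sign} gives an accepted output. By Theorem~\ref{thm:ident}, every
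accepted output is isomorphic to its input and thus yields an ordered copy
of~$\calH$. Take the lexicographically least of these copies. Apart from the
computation of the parameters, this is a polynomial-time computation on ordered
data, so it is definable in FP+C.
\end{proof}

\section{Simple-triangle and parallelogram graphs}\label{s:orders}

Describe a trapezoid $v$ by its bases $[l_1(v),r_1(v)]$ and $[l_2(v),r_2(v)]$.
Write $x\prec y$ if $r_i(x)<l_i(y)$ for $i=1,2$. This defines a \emph{trapezoid
order}, whose incomparability graph is the intersection graph of the trapezoids.
We speak of a \emph{triangle order} if each $v$ has $l_i(v)=r_i(v)$ for some~$i$,
of a \emph{simple-triangle order} if $l_1=r_1$, and of a \emph{parallelogram order}
if $l_1-l_2=r_1-r_2$. All these classes are closed under reversal and under induced
suborders.

\begin{lemma}\label{lem:switch}
Let $(x,x';y,y')$ be a switch of a trapezoid order. Possibly after exchanging
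$(x,y)$ with $(x',y')$, we have
\begin{align*}
r_1(x)&<l_1(y)\le r_1(x')<l_1(y'),\\
r_2(x')&<l_2(y')\le r_2(x)<l_2(y).
\end{align*}
Consequently, simple-triangle orders and parallelogram orders are monotone.
\end{lemma}

\begin{proof}
Since $x'\not\prec y$, there is an $i$ with $r_i(x)<l_i(y)\le r_i(x')<l_i(y')$.
Since $x\not\prec y'$, there is a $j$ with $r_j(x')<l_j(y')\le r_j(x)<l_j(y)$. These
chains are incompatible if $i=j$, which proves the first statement. For a
simple-triangle order, sorting by $l_1=r_1$ is therefore monotone. For a
parallelogram order, so is sorting by $l_1-l_2=r_1-r_2$.
\end{proof}

The passage from graphs to orders is standard. Each quotient in the modular
decomposition of a graph is complete, edgeless, or prime, and it is isomorphic to
an induced subgraph. We can process the decomposition bottom-up, coloring the
vertices of each quotient by the isomorphism types of their modules. This reduces
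isomorphism for a hereditary class to isomorphism of its colored prime members.

By Gallai's theorem~\cite{Gal}, a prime comparability graph has exactly two
transitive orientations. They are reverses of each other, and each is obtained
from one oriented edge by iterating a first-order forcing rule. If $G$ is a prime
graph in one of our classes, then both transitive orientations of its complement
are therefore orders of the corresponding class. Hence \emph{isomorphism of the
graphs reduces in polynomial time to isomorphism of the colored orders}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}.1]
Gru{\ss}ien's Modular Decomposition Theorem~\cite{Gru} says that a hereditary class
has an FP+C-definable canonical form if its prime members have one when their
vertices are colored by binary relations on a linearly ordered set. Such colors
can be compared lexicographically. For a colored prime graph in either class,
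the two transitive orientations of the complement are definable from a pair of
vertices. They are monotone by Lemma~\ref{lem:switch}. Apply
Theorem~\ref{thm:rigid} to both, take the lexicographically smaller result, and
pass to its incomparability graph.
\end{proof}

\section{Triangle graphs}\label{s:tri}

In a triangle order, different elements can have their apices on different lines,
and Lemma~\ref{lem:switch} no longer supplies a monotone ordering. We first show
that this causes trouble only if some frame has few blocks. We then handle such
frames with permutation groups.

Let $P$ be a colored triangle order. A \emph{link} is a pair of fibers $(X,Y)$ such
that the restriction of $\prec$ to $X\times Y$ is neither empty nor complete. For
the analysis, fix a representation of~$P$. Let $X_l$ and $X_r$ denote the fiber $X$
ordered by $l_1$ and by $r_1$, respectively, with ties broken arbitrarily.

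\begin{lemma}\label{lem:link}
On every link $(X,Y)$, the relation $\prec$ is an increasing straight frame between
$X_r$ and~$Y_l$.
\end{lemma}

\begin{proof}
For $y\in Y$, let $N(y)=\{x\in X:x\prec y\}$. We claim that $N(y)$ is an interval
of~$X_r$. Otherwise there are $x<x'<x''$ with $x,x''\in N(y)$ and $x'\notin N(y)$. By
regularity, $x'$ lies below an element of $Y$ that is not above $x$, so $x$ and $x'$
are the rows of a switch. The same holds for $x'$ and~$x''$. Lemma~\ref{lem:switch}
gives $r_1(x')<r_1(x'')<l_1(y)$ and $r_2(x')<r_2(x)<l_2(y)$. Thus $x'\prec y$, a
contradiction.

The intervals $N(y)$ have equal length and cover each element of $X$ equally often.
Those containing the first element coincide, and so they meet no other interval.
Repeating this argument shows that any two of the intervals are equal or disjoint.
Hence the relation is a frame. It has at least two blocks, and it is increasing by
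Lemma~\ref{lem:switch}.
\end{proof}

In particular, $P^\circ$ consists exactly of the comparabilities on links.

\begin{lemma}\label{lem:split}
If $P$ has more than one element and every link has at least five blocks, then
$P^\circ$ is disconnected.
\end{lemma}

\begin{proof}
Suppose that $(X,Y)$ and $(Y,Z)$ are links. Their first and last blocks together
involve at most $4/5$ of~$Y$. Choose $y\in Y$ outside all of them.

If $l_1(y)=r_1(y)$, take $x\in X$ from the last block of $(X,Y)$ and $z\in Z$ from
the first block of $(Y,Z)$. By Lemma~\ref{lem:switch},
\[
l_1(z)\le r_1(y)=l_1(y)\le r_1(x).
\]
If $l_2(y)=r_2(y)$, take $x$ from the first block and $z$ from the last one. The
same inequalities then hold on the second line. In both cases $x\not\prec z$. By
transitivity, some element of $X$ does lie below an element of~$Z$. Therefore
$(X,Z)$ is a link.

For each $y\in Y$, the pairs $(x,z)\in X\times Z$ with $x\prec y\prec z$ lie in a
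single block of $(X,Z)$. Grouping the elements of $Y$ by this block gives a definable
equivalence relation $\sigma_Y$ with at least two classes. Let $x\prec y\prec z$ and
$x'\prec y'\prec z'$, where the block of $(x,z)$ precedes that of $(x',z')$. Then
\[
l_1(y)\le r_1(y)<l_1(z)\le r_1(x')<l_1(y')\le r_1(y').
\]
Thus $\sigma_Y$ is an increasing straight frame between $Y_l$ and~$Y_r$.

If there are no links, the lemma is trivial. Otherwise form a multigraph with an
edge between $X_r$ and $Y_l$ for each link $(X,Y)$. Whenever both $Y_l$ and $Y_r$
occur as nodes, join them by a frame $\sigma_Y$ as above. Apply
Lemma~\ref{lem:common} to one component of this multigraph. All its frames are
increasing. Since $\sigma_Y$ is reflexive, the first parts of $Y_l$ and $Y_r$
coincide. The union of the first parts of all nodes in the component is therefore
a nonempty proper subset of $P$, and no pair of $P^\circ$ joins it to its complement.
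\end{proof}

We turn to the algorithm. Permutation groups are given by generators, and cosets
by a subgroup and a representative. Besides basic permutation group algorithms, we
need two facts.
\begin{itemize}
\item A primitive solvable group of degree $k$ has order at most $k^4$
\cite{Pal,Wolf}.
\item Given a solvable group acting on a set $\Lambda$ and two \emph{strings}, that
is, functions on $\Lambda$, the set of group elements taking one string to the
other is computable in polynomial time (Luks~\cite{Luks}).
\end{itemize}
The next lemma is a variant of Miller's theorem on hypergraphs~\cite{Mil} and of its
extensions to sets of cosets \cite{SW,GNW}. We prove it in the form we need.

\begin{lemma}\label{lem:multi}
Let a solvable group $\Gamma\le\Sym(\Delta)$ act on a set containing objects
$O_1,\ldots,O_m$ and $O'_1,\ldots,O'_m$. Given $\Gamma$ and the sets
$T_{ij}=\{g\in\Gamma:gO_i=O'_j\}$, one can compute in time polynomial in $|\Delta|+m$
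the set of all $g\in\Gamma$ that map the multiset of the $O_i$ onto the multiset of
the~$O'_j$.
\end{lemma}

\begin{proof}
We may assume that each object occurs in a nonempty $T_{ij}$, since otherwise the
answer is empty. By composing these cosets we can then compute the set of elements
taking any translate of a listed object to any other.

For $A\subseteq\Delta$, let $[O]_A$ be the orbit of $O$ under the pointwise
stabilizer $\Gamma_A$. To test whether two such orbits are equal, we check whether
a known coset contains an element fixing $A$ pointwise. Note that
$g[O]_A=[gO]_{gA}$. Call $g$ \emph{$A$-good} if it maps the multiset of the orbits
$[O_i]_A$ onto that of the orbits $[O'_j]_{gA}$. An element that is good for a set is
good for its subsets. Either all elements of $\Gamma$ are $\emptyset$-good or none
is, and we seek the $\Delta$-good ones.

We describe a procedure that receives a coset $\tau H$ of $A$-good elements and a
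set~$W$, where $H$ leaves $A$ and $W$ invariant. It returns the $(A\cup W)$-good
elements of $\tau H$, which form a coset or the empty set.

If $H$ is intransitive on $W$, add its orbits to $A$ one after another by recursive
calls. If $H$ is transitive and $|W|>1$, find a block system $W_1,\ldots,W_k$, $k\ge2$,
on which $H$ acts primitively. The kernel $N$ of this action has index at most~$k^4$.
For each coset of $N$ in $\tau H$, add $W_1,\ldots,W_k$ one after another, and take
the union of the results. By induction, at most $|W|^5$ calls with a one-point set
are made.

Finally, let $W=\{\omega\}$ and $B=A\cup W$. The index of $\Gamma_B$ in $\Gamma_A$ is at
most~$|\Delta|$. Hence we can list the set $\Lambda$ of all $\Gamma_B$-orbits contained
in the orbits $[O_i]_A$. Since all elements of $\tau H$ are $A$-good, $H$ acts on
$\Lambda$, and each $[\tau^{-1}O'_j]_B$ belongs to~$\Lambda$. An element $\tau h$ is
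$B$-good exactly when $h$ maps the multiset of the $[O_i]_B$ onto that of the
$[\tau^{-1}O'_j]_B$. These multisets are strings on $\Lambda$, so Luks's algorithm
applies.
\end{proof}

Alternating refinement with the splitting of small classes, while a group keeps
track of the choices, is an established technique; see~\cite{GNW}. We apply it to
the blocks of links.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}.2]
By Section~\ref{s:orders}, it suffices to test isomorphism of colored triangle orders.
We solve a more general problem. The input consists of triangle orders $P$ and $P'$
on $n$ elements, with colorings $c$ and $c'$, and of a solvable permutation group
$\Gamma$ with an action on the colors. The output is the coset, or empty set,
\[
T=\{g\in\Gamma:(P,g\circ c)\cong(P',c')\}.
\]
Initially $\Gamma$ is trivial. Whenever we learn that $T\subseteq\tau H$, we replace
$\Gamma$ by $H$ and apply $\tau^{-1}$ to the colors of~$P'$. This replaces $T$ by
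$\tau^{-1}T$.

We will use the following \emph{recoloring} operation. Suppose that $\Gamma$ acts on a
set $\Lambda$ and that each vertex, or each pair, of both orders is assigned a string
on $\Lambda$ that includes its old color. Suppose also that an isomorphism witnessing
$g\in T$ always transforms these strings by~$g$. Using Luks's algorithm and
Lemma~\ref{lem:multi}, restrict $\Gamma$ to the elements that map the multiset of
strings in $P$ onto that in~$P'$. If there are none, then $T$ is empty. Otherwise the
two multisets become equal and $\Gamma$-invariant, and we take the strings as the new
colors.

\Step1 Run the WL algorithm on both orders. Perform the initial coloring by types,
and then each round, as a recoloring. In a round, the string of a pair consists of
its color and its counts, indexed by pairs of colors. At the end, the two stable
colorings have the same parameters, and $\Gamma$ permutes their colors so as to
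preserve these parameters. Take the fibers as the vertex colors.

\Step2 Let $\calL$ be the set of links with at most four blocks, viewed as pairs of
colors. It is the same for both orders and is $\Gamma$-invariant. If $\calL$ is empty,
go to Step~3. Otherwise number the $m_q$ blocks of each $q\in\calL$ arbitrarily, in
both orders. The solvable group
\[
\widehat\Gamma=\Bigl(\prod_{q\in\calL}\Sym(m_q)\Bigr)\rtimes\Gamma
\]
acts on the old colors and on the pairs $(q,i)$ with $i\le m_q$. Add to the color of
each vertex the set of pairs $(q,i)$ such that the vertex occurs in the $i$-th block
of~$q$. An isomorphism witnessing $g$ maps the blocks of $q$ onto those of~$gq$. Hence
the answer for $\widehat\Gamma$ and the new colors projects onto~$T$. Recolor, and
return to Step~1 with $\widehat\Gamma$ in place of~$\Gamma$. The number of fibers has
increased, so this happens fewer than $n$ times.

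\Step3 If $n=1$, then $T=\Gamma$. Otherwise $P^\circ$ is disconnected by
Lemma~\ref{lem:split}. The pairs of fibers on which $\prec$ is complete are the same
in both orders, and $\Gamma$ permutes them. Thus a bijection that transforms colors
by some $g\in\Gamma$ is an isomorphism from $P$ to $P'$ exactly when it is one from
$P^\circ$ to $(P')^\circ$. The same holds for the suborders induced on components.

Regard the isomorphism types of these colored suborders as objects, on which
$\Gamma$ acts by changing colors. Then $T$ consists of the elements that map the
multiset of objects from $P$ onto that from~$P'$. Compute the sets $T_{ij}$
recursively for all pairs of components of equal size, the other $T_{ij}$ being
empty. Then apply Lemma~\ref{lem:multi}.

\smallskip
It remains to bound the running time. A call of size $s$ makes calls of smaller
sizes, and the squares of these sizes sum to at most~$s^2$. Hence the recursion has
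at most $n$ levels with at most $n^2$ calls on each. Along a branch, Step~2 extends the
group at most $n^2$ times, each time adding at most $4n^2$ points to its domain. After
each recoloring there are at most $n^2$ colors. All computations therefore take
polynomial time.
\end{proof}

\section{Leaf powers}

Every intersection graph of balls with integer radii, centered at nodes of a tree,
is a leaf power. Indeed, take $K$ larger than all radii and attach a new path of
length $K-\rho$ to the center of each ball of radius~$\rho$. Two balls meet exactly
when the ends of their paths are at distance at most~$2K$.

The reduction below rests on the fact that tokens on a tree, unlike tokens on a
line, can be rearranged without meeting one another.

\begin{proof}[Proof of Theorem~\ref{thm:leaf}]
Let $H$ be a nonempty graph without isolated vertices. A \emph{dart} is an incident
pair of a vertex and an edge. Let $N$ be the number of darts and put $L=8N$. We define
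a graph $G(H)$ on an independent set $B$ and a clique~$A$. The set $B$ consists of the
vertices $b_i^t$ for all darts $i$ and all \emph{levels} $t=0,\ldots,L$. The vertices of
$A$, with their neighbors in $B$, are as follows.
\begin{itemize}
\item For each dart $i$ and $1\le t\le L$, the vertex $a_i^t$ is adjacent to
$b_i^{t-1}$, to $b_i^t$, and to all vertices on levels above~$t$.
\item For each $v\in V(H)$, the vertex $a_v$ is adjacent to $b_i^0$ for the darts $i$
at $v$, and to all vertices on levels above~$0$.
\item For each $e\in E(H)$, the vertex $a_e$ is adjacent to $b_i^L$ for the two darts
$i$ of~$e$.
\end{itemize}

Let $H$ and $H'$ have equally many vertices and equally many edges. If $H\cong H'$,
then clearly $G(H)\cong G(H')$. Conversely, $b_i^0$ has degree~2, the degree of $b_i^t$
for $t\ge1$ is $|V(H)|+(t-1)N+2$, and all degrees in $A$ are larger. An isomorphism
from $G(H)$ to $G(H')$ thus preserves the levels. The $a_i^t$ are the only vertices
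with exactly one neighbor on each of the levels $t-1$ and $t$, so the isomorphism
induces the same bijection of darts on all levels. The vertices $a_v$ and $a_e$ force
this bijection to respect the grouping of darts by vertices and by edges. Hence
$H\cong H'$.

It remains to represent $G(H)$ by balls in a tree. Start with a node $o$. For each
$z\in V(H)\cup E(H)$, join $o$ to a new node $q_z$ by a path of length~2. For each dart
$i=(v,e)$, attach one path of length 2 to $q_v$ and another to $q_e$, and call their
ends the \emph{start} and the \emph{target} of~$i$. The resulting tree $T$ has diameter
at most~8.

Put a token on each start. Move the tokens to their targets one after another, by
one edge per step. This takes $L$ steps. If $p_i(t)$ denotes the position of token $i$
after step $t$ and $d$ denotes distance, then
\[
d\bigl(p_i(t-1),p_j(t)\bigr)\le1\iff i=j.
\]
Put $D_t=10(L+1-t)$. For all $i$ and $t$, attach a new path of length $D_t$ to $p_i(t)$,
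and represent $b_i^t$ by the ball of radius 0 at its end.

Represent $a_i^t$ by the ball of radius $D_{t-1}+D_t+1$ around $b_i^{t-1}$. Apart from
its center, this ball contains $b_j^s$ exactly when
\[
d\bigl(p_i(t-1),p_j(s)\bigr)+D_s\le D_t+1.
\]
The inequality fails for $s<t$ and holds for $s>t$. For $s=t$ it holds exactly when
$j=i$. Finally, represent $a_v$ by the ball of radius $D_0+2$ around $q_v$, and $a_e$ by
the ball of radius $D_L+2$ around~$q_e$. The same comparison of distances shows that
these balls contain the required vertices of~$B$. All balls representing vertices of
$A$ contain $T$, so they pairwise intersect.
\end{proof}

\paragraph{Logarithmic space.}
For interval and circular-arc hypergraphs, canonical forms are computable even in
logarithmic space \cite{KKLV,KKVlog}. Our proofs do not give this bound for the larger
classes, since they run the WL algorithm until it stabilizes. We leave open whether
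monotone structures can be canonized in logarithmic space, and whether the groups in
Section~\ref{s:tri} can be avoided.

\begin{thebibliography}{99}\small

\bibitem{BK} A.~Bhangale and S.~Kopparty. The complexity of computing the minimum rank
of a sign pattern matrix. arXiv:1503.04486, 2015.

\bibitem{BFIL} K.~P. Bogart, P.~C. Fishburn, G.~Isaak, and L.~Langley. Proper and unit
tolerance graphs. \emph{Discrete Appl. Math.} 60:99--117, 1995.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the
number of variables for graph identification. \emph{Combinatorica} 12:389--410, 1992.

\bibitem{CY} L.~Chen and Y.~Yesha. Parallel recognition of the consecutive ones property
with applications. \emph{J. Algorithms} 12:375--392, 1991.

\bibitem{CK} D.~G. Corneil and P.~A. Kamula. Extensions of permutation and interval
graphs. \emph{Congr. Numer.} 58:267--275, 1987.

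\bibitem{EPT} S.~Evdokimov, I.~Ponomarenko, and G.~Tinhofer. Forestal algebras and
algebraic forests (on a new class of weakly compact graphs). \emph{Discrete Math.}
225:149--172, 2000.

\bibitem{Gal} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci.
Hungar.} 18:25--66, 1967.

\bibitem{GN} M.~Grohe and D.~Neuen. Canonisation and definability for graphs of bounded
rank width. \emph{ACM Trans. Comput. Log.} 24(1), 2023.

\bibitem{GNW} M.~Grohe, D.~Neuen, and D.~Wiebking. Isomorphism testing for graphs
excluding small minors. arXiv:2004.07671, 2020.

\bibitem{Gru} B.~Gru{\ss}ien. Capturing polynomial time using modular decomposition.
\emph{Log. Methods Comput. Sci.} 15(1), 2019.

\bibitem{HHMR} P.~Hell, J.~Huang, R.~M. McConnell, and A.~Rafiey. Min-orderable digraphs.
\emph{SIAM J. Discrete Math.} 34(3), 2020.

\bibitem{KP} B.~Keszegh and D.~P\'alv\"olgyi. An abstract approach to polychromatic
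coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes.
\emph{J. Comput. Geom.} 10:1--26, 2019.

\bibitem{KKLV} J.~K\"obler, S.~Kuhnert, B.~Laubner, and O.~Verbitsky. Interval graphs:
Canonical representations in logspace. \emph{SIAM J. Comput.} 40:1292--1315, 2011.

\bibitem{KKVlog} J.~K\"obler, S.~Kuhnert, and O.~Verbitsky. Solving the canonical
representation and star system problems for proper circular-arc graphs in logspace.
arXiv:1202.4406, 2012.

\bibitem{KKV} J.~K\"obler, S.~Kuhnert, and O.~Verbitsky. Circular-arc hypergraphs:
Rigidity via connectedness. arXiv preprint, December 2013.

\bibitem{Kra} T.~Krawczyk. On the structure of normalized models of circular-arc graphs
-- Hsu's approach revisited. arXiv:2411.13374, 2024.

\bibitem{Lau} B.~Laubner. Capturing polynomial time on interval graphs. In
\emph{Proc. LICS}, 199--208, 2010.

\bibitem{Luks} E.~M. Luks. Isomorphism of graphs of bounded valence can be tested in
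polynomial time. \emph{J. Comput. System Sci.} 25:42--65, 1982.

\bibitem{Mer} G.~B. Mertzios. The recognition of triangle graphs. \emph{Theoret. Comput.
Sci.} 438:34--47, 2012.

\bibitem{MSZ} G.~B. Mertzios, I.~Sau, and S.~Zaks. The recognition of tolerance and
bounded tolerance graphs. \emph{SIAM J. Comput.} 40:1234--1257, 2011.

\bibitem{Mil} G.~L. Miller. Isomorphism of graphs which are pairwise $k$-separable.
\emph{Inform. and Control} 56:21--33, 1983.

\bibitem{Neu} D.~Neuen. Graph isomorphism for unit square graphs. In \emph{Proc. ESA},
LIPIcs 57, 70:1--70:17, 2016. arXiv:1602.08371.

\bibitem{Otto} M.~Otto. \emph{Bounded Variable Logics and Counting}. Lecture Notes in
Logic 9, Springer, 1997.

\bibitem{Pal} P.~P. P\'alfy. A polynomial bound for the orders of primitive solvable
groups. \emph{J. Algebra} 77:127--137, 1982.

\bibitem{SW} P.~Schweitzer and D.~Wiebking. A unifying method for the design of
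algorithms canonizing combinatorial objects. In \emph{Proc. STOC}, 1247--1258, 2019.

\bibitem{Tak} A.~Takaoka. Graph isomorphism completeness for trapezoid graphs.
\emph{IEICE Trans. Fundamentals} E98-A:1838--1840, 2015.

\bibitem{Ueh} R.~Uehara. The graph isomorphism problem on geometric graphs.
\emph{Discrete Math. Theor. Comput. Sci.} 16(2):87--96, 2014.

\bibitem{UTN} R.~Uehara, S.~Toda, and T.~Nagoya. Graph isomorphism completeness for
chordal bipartite graphs and strongly chordal graphs. \emph{Discrete Appl. Math.}
145:479--482, 2005.

\bibitem{Wolf} T.~R. Wolf. Solvable and nilpotent subgroups of $GL(n,q^m)$.
\emph{Canad. J. Math.} 34:1097--1111, 1982.

\end{thebibliography}
\end{document}
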